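# A short proof of strong normalization for the Calculus of Algebraic Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanqui, Jouannaud and Okada stated that the Calculus of Constructions remains strongly normalizing when extended with strictly positive sorts, terminating non-duplicating first-order rules, and higher-order rules following the General Schema. We show that the statement needs two provisos, and give a short, self-contained proof of the corrected theorem. The proof interprets raw terms so that reduction can turn an undefined value into a defined one, but can never change a defined value. This one fact replaces the syntactic metatheory of the calculus.

## 1. Introduction

### Previous proofs

The proof in [1] uses the typed, Kripke-style candidates of Coquand and Gallier [10]. It relies on subject reduction and cites [13] for first-order symbols. Its interpretation of recursive calls, described there as intricate, is deferred to a full version.

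Earlier results for the Calculus of Constructions (CC) with rewriting are in [3, 4]. The General Schema with strictly positive sorts is treated for simple types in [2, 7]. Blanqui [5] uses untyped candidates for a much larger calculus, with type-level rewriting and algebraic left-hand sides.

The simplest existing route that I know combines the arguments of [2, 7, 13] with Geuvers' short proof for CC [11]. Geuvers defines his interpretations by cases on whether subterms are kinds, type constructors or objects. His proof therefore rests on the classification of typable terms and on substitution and inversion lemmas for typing; see [8].

### What is new

1. **No syntactic metatheory.** Section 5 uses one interpretation of all raw terms, one monotonicity lemma, and one case per typing rule. It needs no classification, inversion, substitution lemma for typing, confluence or subject reduction.

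2. **No interpretation of recursive calls.** One inductive definition gives both the interpretation of a sort and the order along which calls decrease. Neither an auxiliary interpretation of arguments nor ordinal stages are needed.

3. **A correction.** The theorem is false as printed. With $h:\mathsf{ord}\to\mathsf{nat}$ and $p:\mathsf{nat}\to\mathsf{ord}$, the first-order rule $p(h(x))\to x$ makes the recursor on ordinals loop. The printed comparison of recursive calls is also unsound.

I therefore add two provisos, (A) and (B). Every example in [1] satisfies them, and they are weak forms of restrictions adopted later in [6] and [2], respectively. Section 6 gives the counterexamples and shows that Theorem 1 contains the printed statement with these provisos. Rules may still be non-linear, overlapping and non-confluent. Left-hand sides may contain defined symbols, abstractions and applications.

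The whole proof is in Sections 3–5. The only termination results it imports are that lexicographic and multiset extensions preserve well-foundedness.

Several ingredients are known. Candidates are Girard's [12]. The cap-and-aliens argument is standard [13, 6]. The order on recursive arguments goes back to Coquand [9], and access to arguments of defined symbols to [5]. Ignoring dependency on objects follows [11]. Combining sets with realizers is in the spirit of [14], and partial interpretation of raw syntax is Streicher's method [15].

## 2. The theorem

### Signature

*Algebraic types* are built from *sorts* $s$ by $\to$. Each *symbol* $g$, a constructor or a function symbol, has algebraic argument types $T_1,\dots,T_n$ and an algebraic output type. The output type of a constructor is a sort.

Sorts carry a well-founded order $<$. A type is *strictly positive for $s$* if it has the form $\vec U\to s'$, where $s'\le s$ and all sorts in the possibly empty list $\vec U$ are $<s$. We assume that the argument types of the constructors of $s$ are strictly positive for $s$. The sort $s$ is *basic* if each of these types is $s$ or a smaller basic sort.

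The $i$-th argument of any symbol is *positive* if the output type is a non-basic sort $s$ and $T_i$ is strictly positive for $s$.

### Terms and typing

Raw terms, up to renaming of bound variables, are

$$t::=x\mid s\mid\star\mid\Box\mid\lambda x{:}t.t\mid\Pi x{:}t.t\mid t\,t\mid g(t_1,\dots,t_n).$$

An arrow type is a non-dependent product. Reduction $\to$ is generated, in all contexts, by $\beta$ and all instances of the rewrite rules. A *reduct* is a one-step reduct, and $\mathrm{SN}$ is the set of strongly normalizing raw terms.

In the typing rules, $p,q\in\{\star,\Box\}$ and $x\notin\operatorname{dom}\Gamma$.

| Rule | Premises | Conclusion |
|---|---|---|
| ax, sort | none | $\vdash\star:\Box$ and $\vdash s:\star$ |
| var | $\Gamma\vdash A:p$ | $\Gamma,x{:}A\vdash x:A$ |
| weak | $\Gamma\vdash t:B$ and $\Gamma\vdash A:p$ | $\Gamma,x{:}A\vdash t:B$ |
| symb | $\Gamma\vdash t_i:T_i$ for all $i$ | $\Gamma\vdash g(\vec t):T$, the output type of $g$ |
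| prod | $\Gamma\vdash A:p$ and $\Gamma,x{:}A\vdash B:q$ | $\Gamma\vdash\Pi x{:}A.B:q$ |
| abs | $\Gamma,x{:}A\vdash t:B$ and $\Gamma\vdash\Pi x{:}A.B:q$ | $\Gamma\vdash\lambda x{:}A.t:\Pi x{:}A.B$ |
| app | $\Gamma\vdash t:\Pi x{:}A.B$ and $\Gamma\vdash u:A$ | $\Gamma\vdash t\,u:B[u/x]$ |
| conv | $\Gamma\vdash t:A$, $\Gamma\vdash A':p$ and $A\downarrow A'$ | $\Gamma\vdash t:A'$ |

Here $A\downarrow A'$ means that $A\to^*C$ and $A'\to^*C$ for some $C$. This includes the conversion rule of [1]. We do not need the two classes of variables used there.

As usual, environments are well formed: each declared type has type $\star$ or $\Box$ in the preceding declarations, and so mentions only earlier variables. For nullary symbols this is a side condition of (symb).

### The schema

A *rule* has the form $f(\vec c)\to r$, where $f$ is a function symbol and $\mathrm{FV}(r)\subseteq\mathrm{FV}(\vec c)$. Its two sides are simply typed $\lambda$-terms over the signature. They have the same type in some environment $\Delta$ of algebraic types. Variables of $\Delta$ not free in $\vec c$ are *local*.

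Write $t\rhd u$ if $u$ is a proper subterm of $t$. By the variable convention, no free variable of $u$ may be bound above that occurrence. A term is *accessible* in a simply typed term $e$ if it is reached from $e$ by zero or more steps of these two kinds:

- from $g(\vec e)$ to a positive argument $e_i$;
- from a term to a subterm of basic sort.

**First-order symbols.** Some symbols whose argument and output types are sorts are designated *first-order*. Their rules contain only variables and first-order symbols. We require these rules to terminate on well-sorted first-order terms and to be *non-duplicating*: no variable occurs more often on the right than on the left. We also require:

> **(A)** In a first-order rule $f(\vec c)\to r$, every variable that occurs in $r$ outside all subterms of basic sort is accessible in some $c_i$.

This is vacuous when the output sort of $f$ is basic.

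**Higher-order symbols.** Fix a well-founded precedence on symbols. Each remaining symbol $f$ has a *status*, which is a list of disjoint blocks of argument positions. Tuples are compared lexicographically along the list, each block as a multiset. Some positions that form singleton blocks, and whose type is a sort, may be designated *descent positions*. The others are *ordinary*.

The *closure* $\mathcal C$ of $f(\vec c)$ is the least set of terms, simply typed in $\Delta$, with the following properties.

1. It contains the $c_i$ and the local variables.
2. With $e$, it contains all terms accessible in $e$ and all reducts of $e$ of the same type.
3. It is closed under application, abstraction over local variables, and symbols below $f$ in the precedence.
4. It contains $f(\vec e)$ if $\vec e\in\mathcal C$ and $\vec c$ is greater than $\vec e$ in the status of $f$. Ordinary positions are compared by $\rhd$, and descent positions by $\leadsto^+$.

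In clause 4, for terms of sort $s$, we put $d\leadsto d'$ if $d\to d'$. We also put

$$g(\vec d)\leadsto d_j\,\vec u$$

if the $j$-th argument of $g$ is positive of type $\vec U\to s$ and $\vec u\in\mathcal C$.

The rules *satisfy the schema* if the first-order rules meet the requirements above and $r\in\mathcal C$ for every other rule $f(\vec c)\to r$.

**Theorem 1.** *If the rules satisfy the schema and $\Gamma\vdash t:A$, then $t\in\mathrm{SN}$.*

## 3. Candidates

The relations $\to$ and $\rhd$ are stable under substitution. Let $\gg$ be the transitive closure of their union. It is well founded on $\mathrm{SN}$, because $\rhd$ is well founded and a reduction in a subterm lifts to the whole term.

Call variables and applications *neutral*. A *candidate* is a subset of $\mathrm{SN}$ that is closed under reduction and contains every neutral term whose reducts it contains. Every candidate contains the variables. The set $\mathrm{SN}$ is a candidate, as is the intersection of a non-empty family of candidates. Put

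$$X\Rightarrow Y=\{t\mid t\,u\in Y\text{ for all }u\in X\}.$$

**Lemma 2.** *Let $X,Y$ be candidates.*

(a) *If $t$ is not an abstraction and all its reducts lie in $X\Rightarrow Y$, then so does $t$.*

(b) *$X\Rightarrow Y$ is a candidate.*

(c) *If $A\in\mathrm{SN}$ and $t[u/x]\in Y$ for all $u\in X$, then $\lambda x{:}A.t\in X\Rightarrow Y$.*

*Proof.* (a) Induct on $u\in X$ along $\to$. The neutral term $t\,u$ is not a redex, and its reducts $t'u$ and $t\,u'$ lie in $Y$.

(b) If $t\,x\in Y$, then $t\in\mathrm{SN}$. Closure under reduction is inherited from $Y$, and (a) gives the last condition.

(c) Taking $u=x$ gives $t\in\mathrm{SN}$. Induct on $(A,t,u)$ along reduction in any component, which preserves the hypotheses. Each reduct of the neutral term $(\lambda x{:}A.t)\,u$ is either $t[u/x]$ or lies in $Y$ by induction. ∎

We now define a set $I(T)$ for each algebraic type. Put $I(T\to U)=I(T)\Rightarrow I(U)$, and treat sorts by induction on $<$.

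Let $\succ_s$ be the relation on raw terms consisting of all reduction steps and all pairs

$$g(\vec t)\succ_s t_j\,\vec u,$$

where $g$ has output $s$, its $j$-th argument is positive of type $\vec U\to s$, and $\vec u\in I(\vec U)$. Let $I(s)$ be the least set that contains $t$ whenever both of the following hold:

- every $t'$ with $t\succ_s t'$ lies in $I(s)$;
- if $t=g(\vec t)$ and $g$ has output $s$, then $t_j\in I(T_j)$ for each positive argument whose type does not mention $s$.

Apart from the monotone use of $I(s)$ in the first condition, this refers only to smaller sorts.

**Lemma 3.**

(a) *Each $I(T)$ is a candidate, and $\succ_s$ is well founded on $I(s)$. If $s$ is basic, then $I(s)=\mathrm{SN}$.*

(b) *Let $g$ have output $T$. Then $g(\vec t)\in I(T)$ if and only if all its reducts lie in $I(T)$ and $t_j\in I(T_j)$ for every positive argument.*

*Proof.* By minimality, no infinite $\succ_s$-chain starts in $I(s)$, so $I(s)\subseteq\mathrm{SN}$. Also by minimality, every member satisfies the two defining conditions. This gives closure under $\succ_s$, hence under reduction. It also gives (b) for sorts, since $t_j\in I(\vec U\to s)$ means that $t_j\vec u\in I(s)$ for all $\vec u\in I(\vec U)$.

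If $t$ is neutral or $s$ is basic, the conditions say just that all reducts of $t$ lie in $I(s)$. This completes (a) for sorts. For arrow types use Lemma 2; a symbol with such an output has no positive arguments. ∎

Call a term $e$ of simple type $T$ *$\theta$-computable* if $e\theta\in I(T)$. Lemma 3 handles both kinds of access step, so:

$$\text{a term accessible in a }\theta\text{-computable term is }\theta\text{-computable.}\tag{1}$$

## 4. Symbols are computable

**Lemma 4.** *If $f$ is first-order and $\vec a\in\mathrm{SN}$, then $f(\vec a)\in\mathrm{SN}$.*

*Proof.* Fix one variable $z_s$ for each sort. We split a raw term $t$, read at sort $s$, into a well-sorted first-order *cap* and a multiset of *aliens*.

- If $t=g(\vec t)$, where $g$ is first-order with argument sorts $\vec s$ and output $s$, put $\mathrm{cap}_s(t)=g(\mathrm{cap}_{s_1}(t_1),\dots,\mathrm{cap}_{s_n}(t_n))$. The aliens of $t$ are those of all the $t_i$, read at the sorts $s_i$.
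- Otherwise $\mathrm{cap}_s(t)=z_s$, and the only alien is $t$.

Read $f(\vec a)$ at the output sort of $f$. Its aliens are subterms of the $a_i$, so they lie in $\mathrm{SN}$. Consider any step from a term whose aliens lie in $\mathrm{SN}$.

If the step rewrites an alien $a$ to $a'$, then $a$ is replaced in the multiset by subterms of $a'$. The multiset decreases in the extension of $\gg$.

Otherwise the step applies a first-order rule, $l\theta\to r\theta$, in the cap. Put $x\theta'=\mathrm{cap}_s(x\theta)$ for each variable $x$ of sort $s$. As the rule is well sorted, the cap makes the step $l\theta'\to r\theta'$. As it is non-duplicating, the new aliens form a submultiset of the old ones.

In both cases the aliens remain in $\mathrm{SN}$, and the pair (aliens, cap) decreases in a well-founded lexicographic order. ∎

**Proposition 5.** *Let $f$ be any symbol, with argument types $\vec T$ and output $T$. If $\vec a\in I(\vec T)$, then $f(\vec a)\in I(T)$.*

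*Proof.* By Lemma 3(b), it suffices to show that every reduct of $f(\vec a)$ lies in $I(T)$.

*First-order symbols.* By Lemma 4 we may induct on $f(\vec a)$ along $\gg$, for all first-order $f$ together. The induction hypothesis covers steps inside arguments.

Consider a root step $f(\vec c\theta)\to r\theta$. By an inner structural induction, every subterm $w$ of $r$ that is not strictly inside a subterm of basic sort is $\theta$-computable. Indeed, $f(\vec a)\gg w\theta$, and there are three cases.

- If $w$ has basic sort, then $w\theta\in\mathrm{SN}$ suffices.
- If $w$ is a variable of non-basic sort, use (A) and (1).
- Otherwise $w=g(\vec w)$. Apply the inner hypothesis to $\vec w$, then the outer hypothesis to $w\theta$.

In particular, $r\theta\in I(T)$.

*Other symbols.* Induct on the precedence. Append to the status of $f$, as ordinary singleton blocks, any positions it omits. Order the tuples in $I(\vec T)$ by this status, using $\gg$ at ordinary positions and $\succ_s^+$ at descent positions of sort $s$. This order is well founded, so we induct on $\vec a$. Reducing an argument decreases the tuple, which leaves only root steps $f(\vec c\theta_0)\to r\theta_0$.

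Call $\theta$ *suitable* if it agrees with $\theta_0$ on $\mathrm{FV}(\vec c)$ and every local variable is $\theta$-computable. We show, by induction on the generation of $\mathcal C$, that each member is $\theta$-computable for every suitable $\theta$.

1. For the $c_i$ and the local variables, this is the assumption.
2. Use (1) and closure of candidates under reduction.
3. For application, use the definition of $\Rightarrow$. For $\lambda x{:}U.e$, use Lemma 2(c), since $\theta[x:=u]$ is suitable for all $u\in I(U)$. For a smaller symbol, use the first-order case or the induction on the precedence.
4. Consider a call $f(\vec e)$. We already have $\vec e\theta\in I(\vec T)$. A comparison $c\rhd e$ gives $c\theta\gg e\theta$. A step $d\leadsto d'$ gives $d\theta\succ_s d'\theta$, because any arguments $\vec u$ that it uses entered $\mathcal C$ earlier and are $\theta$-computable. Equalities are preserved too. Hence $\vec a=\vec c\theta$ is greater than $\vec e\theta$, and the induction on $\vec a$ applies.

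The substitution equal to $\theta_0$ on $\mathrm{FV}(\vec c)$ and to the identity elsewhere is suitable. Thus $r\theta_0\in I(T)$. ∎

## 5. The type system

### Values of raw terms

Fix an element $\bot$, meaning "no value". Write $v\sqsubseteq w$ if $v=\bot$ or $v=w$.

A *domain* is either $\{\bot\}$, called *small*, or a non-empty set not containing $\bot$, called *large*. A value $v$ *fits* a domain $D$ if $d\sqsubseteq v$ for some $d\in D$. This $d$ is unique. Thus everything fits the small domain, while fitting a large domain means belonging to it.

A *code* is a pair $(X,D)$ of a candidate and a domain. It is small or large according to $D$. We regard $\bot$, codes and functions as distinct kinds of value.

A *valuation* $\rho$ assigns values to variables, all but finitely many of them $\bot$. Define $[\![t]\!]\rho$ by recursion on the raw term $t$.

- $[\![x]\!]\rho=\rho(x)$.
- $[\![s]\!]\rho=(I(s),\{\bot\})$.
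- $[\![\star]\!]\rho=(\mathrm{SN},\{\text{all small codes}\})$.
- $[\![t\,u]\!]\rho=F(d)$, if $[\![t]\!]\rho$ is a function $F$ on a domain $D$, and $d\in D$ satisfies $d\sqsubseteq[\![u]\!]\rho$.

For binders, suppose that $[\![A]\!]\rho$ is a code $(X,D)$, and write $\rho_d=\rho[x:=d]$ for $d\in D$.

- $[\![\lambda x{:}A.t]\!]\rho$ is the function $d\mapsto[\![t]\!]\rho_d$ on $D$, provided it never takes the value $\bot$.
- Suppose every $[\![B]\!]\rho_d$ is a code $(Y_d,E_d)$. Then

$$[\![\Pi x{:}A.B]\!]\rho=\Big(X\Rightarrow\bigcap_{d\in D}Y_d,\ E\Big),\qquad
E=\begin{cases}\{\bot\}&\text{if all }E_d\text{ are small},\\ \prod_{d\in D}E_d&\text{if all }E_d\text{ are large}.\end{cases}\tag{2}$$

**In every other case the value is $\bot$.** In particular, $\Box$ and all terms $g(\vec t)$ have value $\bot$.

Each clause raises set-theoretic rank by a bounded amount, so finitely iterated power sets of the set of terms suffice to hold all values. The pair in (2) is a code, by Lemma 2(b) and because a product of non-empty sets is non-empty. The value of a term depends only on the values of its free variables. An algebraic type $T$ has value $(I(T),\{\bot\})$.

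**Lemma 6.** *For all raw terms and all valuations:*

(a) *If $d\sqsubseteq[\![u]\!]\rho$, then $[\![t]\!]\rho[x:=d]\sqsubseteq[\![t[u/x]]\!]\rho$.*

(b) *If $t\to t'$, then $[\![t]\!]\rho\sqsubseteq[\![t']\!]\rho$.*

*Proof.* Each clause is monotone in the values of the immediate subterms. To see this, suppose that a clause returns a value other than $\bot$. Every value it consults is then different from $\bot$, and so cannot increase, except possibly the argument of an application. Increasing that argument selects the same element of the domain.

Part (a) follows by induction on $t$. The case $t=x$ is the hypothesis.

For (b), monotonicity leaves only root steps. A rewrite redex has value $\bot$. If $(\lambda x{:}A.b)\,u$ has a value other than $\bot$, that value is $[\![b]\!]\rho[x:=d]$ for some $d\sqsubseteq[\![u]\!]\rho$, and (a) applies. ∎

### Soundness

Let $\sigma$ be a substitution of raw terms. The pair $(\rho,\sigma)$ *satisfies* $t:A$ if one of the following holds:

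- $[\![A]\!]\rho$ is a code $(X,D)$, $t\sigma\in X$, and $[\![t]\!]\rho$ fits $D$;
- $A=\Box$, $t\sigma\in\mathrm{SN}$, and $[\![t]\!]\rho$ is a large code.

In particular, satisfying $t:\star$ means that $t\sigma\in\mathrm{SN}$ and $[\![t]\!]\rho$ is a small code.

The pair satisfies $\Gamma$ if it satisfies every declaration. Suppose that it does, that $[\![A]\!]\rho=(X,D)$ is a code, and that $x$ occurs in neither $\Gamma$ nor $A$. Then

$$(\rho_d,\sigma[x:=u])\text{ satisfies }\Gamma,x{:}A\quad\text{for all }d\in D\text{ and }u\in X.\tag{3}$$

**Proposition 7.** *If $\Gamma\vdash t:A$, then every pair satisfying $\Gamma$ satisfies $t:A$.*

*Proof.* Induct on the derivation. The rules (ax), (sort), (var) and (weak) are immediate, and (symb) is Proposition 5. For products we use the notation of (2).

*(prod)* The first premise gives $A\sigma\in\mathrm{SN}$ and a code $(X,D)$ for $A$. Apply the hypothesis for the second premise to (3), with any $d\in D$ and with $u$ a fresh variable $y$. This gives $B(\sigma[x:=y])\in\mathrm{SN}$, hence $(\Pi x{:}A.B)\sigma\in\mathrm{SN}$. It also shows that all $[\![B]\!]\rho_d$ are codes, small if $q=\star$ and large if $q=\Box$. So (2) is a code of the required size.

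*(abs)* By the second premise, $A\sigma\in\mathrm{SN}$ and the product has the code (2). In particular $B\ne\Box$. By the first premise and (3), for all $d\in D$ and $u\in X$,

$$t(\sigma[x:=u])\in Y_d\qquad\text{and}\qquad[\![t]\!]\rho_d\text{ fits }E_d.$$

Lemma 2(c) gives $(\lambda x{:}A.t)\sigma\in X\Rightarrow\bigcap_dY_d$. If $E$ is small, nothing more is needed. Otherwise $[\![t]\!]\rho_d\in E_d$ for all $d$, so the value of the abstraction lies in $E$.

*(app)* By the first premise, the product has the code (2). In particular $A\ne\Box$. By the second, $u\sigma\in X$ and some $d\in D$ satisfies $d\sqsubseteq[\![u]\!]\rho$. Lemma 6(a) gives

$$[\![B[u/x]]\!]\rho=(Y_d,E_d).$$

We have $(t\,u)\sigma\in Y_d$ by the definition of $\Rightarrow$. If $E_d$ is small, we are done. Otherwise $[\![t]\!]\rho$ is a function $F\in E$, and $[\![t\,u]\!]\rho=F(d)\in E_d$.

*(conv)* Let $A$ and $A'$ both reduce to $C$. The value of $A'$ is a code, so by Lemma 6(b) the value of $C$ is the same code. Hence $A\ne\Box$, since $\Box$ is normal and has value $\bot$. By the first premise, the value of $A$ is therefore a code. By Lemma 6(b), it too equals the value of $C$. Thus $[\![A]\!]\rho=[\![A']\!]\rho$. ∎

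**Proof of Theorem 1.** Let $\sigma$ be the identity. Build $\rho$ along $\Gamma$, from left to right. At a declaration $x{:}B$, Proposition 7 shows that $B$ has a code $(X,D)$. Choose any $d\in D$ and apply (3) with $u=x$. The final pair satisfies $\Gamma$, so Proposition 7 gives $t=t\sigma\in\mathrm{SN}$. ∎

## 6. Comparison with the printed statement

This section is not used in the proof. We read [1] with its variable convention and with a well-founded precedence, as its own proof does.

### The provisos

The schema of [1] lacks (A). It also compares arguments differently at its *inductive positions*. At such a position, of sort $s$, write the argument of the recursive call as $e_i=b\,\vec u$. The *critical subterm* $b$ is obtained by dropping final arguments for as long as $s$ occurs positively in the remaining type. The term $c_i$ counts as greater if $c_i\rhd b$ and $s$ occurs positively in the type of every term on the path from $c_i$ to $b$.

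Say that a position of $f$ *drops arguments* if $\vec u$ is non-empty in some strict comparison used at that position. The second proviso is:

> **(B)** In every strict comparison at a position that drops arguments:
>
> **(B1)** the path from $c_i$ to $b$ passes only through positive arguments of symbols and bodies of abstractions;
>
> **(B2)** the terms $\vec u$ lie in the closure.

Conditions (A) and (B1) are automatic for constructor patterns. Condition (B2) is automatic if $b\,\vec u$ is built from $b$ by the application clause, or if the $\vec u$ have basic sorts. In particular, all strictly positive recursors are covered.

**Proposition 8.** *A system satisfying the General Schema of [1], together with (A) and (B), satisfies the schema of Section 2.*

*Proof.* *Types.* The rule terms of [1] are typed by the rules of the calculus, and this agrees with simple typing. A simple typing is clearly a typing in the calculus. For the converse, repeat Section 5 with sets of algebraic types in place of candidates. Take $I(s)=\{s\}$ and $X\Rightarrow Y=\{T\to U\mid T\in X,\ U\in Y\}$, replace $\mathrm{SN}$ by $\emptyset$, and delete all assertions about $\sigma$. Again (conv) preserves the value of the type. By induction on the derivation, if $\Delta\vdash e:A$ for a rule term $e$ and algebraic $\Delta$, then $e$ has a simple type $T$ and $A$ has value $(\{T\},\{\bot\})$ under the constant valuation $\bot$. For algebraic $A$, this means $A=T$.

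The rules of [1] are admissible: every environment typing the left side $l$ gives the right side the same type. Hence reduction preserves simple types. For an instance $l\theta$, apply admissibility with each variable $x$ given the type of $x\theta$.

*Closure.* Put constructors and first-order symbols at the bottom of the precedence. Every constructor argument is positive or of basic sort. So the accessible terms and non-recursive closure operations of [1] are covered by clauses 1–3.

*Recursive calls.* Take as descent positions those that drop arguments. At all other positions, a strict comparison is an instance of $\rhd$. An equality $c_i=b$ forces $c_i=e_i$, because both have type $s$.

It remains to turn a path satisfying (B1) into a chain $c_i\leadsto^+b\,\vec u$. The final sort of the type cannot increase along the path, and it is $s$ at both ends. So each term $d$ on the path has a type $\vec V\to s$. Working upwards, we find $\vec v\in\mathcal C$ with $d\,\vec v\leadsto^*b\,\vec u$.

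- For $d=b$, take $\vec u$, using (B2).
- For $d=\lambda x{:}U.d'$, add $x$ to $\Delta$ as a local variable, prefix it to the list for $d'$, and use a $\beta$-step.
- For $d=g(\vec d)$, take the empty list and step to the relevant $d_j$ applied to its list.

The path is non-empty, so the chain is too. ∎

### Counterexamples

Each of the following systems satisfies the printed schema and has a well-typed looping term. The sort $\mathsf{ord}$ is that of [1], with constructor $\mathsf{lim}:(\mathsf{nat}\to\mathsf{ord})\to\mathsf{ord}$.

**1. Condition (A) cannot be omitted.** Take function symbols $h:\mathsf{ord}\to\mathsf{nat}$ and $p:\mathsf{nat}\to\mathsf{ord}$. The rule $p(h(x))\to x$ is first-order, non-duplicating and terminating. The recursor of [1], with output $\mathsf{nat}$, has the rule

$$\mathsf{rec}(\mathsf{lim}(F),u,v,w)\to w\,F\,(\lambda n.\mathsf{rec}(F\,n,u,v,w)).$$

Put $L=\mathsf{lim}(\lambda n.p(n))$ and $W=\lambda F.\lambda G.\,G\,h(L)$, with the evident type annotations. Then

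$$\mathsf{rec}(L,u,v,W)\to^+\mathsf{rec}(p(h(L)),u,v,W)\to\mathsf{rec}(L,u,v,W).$$

**2. Condition (B1) cannot be omitted.** Let the sort $\mathsf{box}$ have constructor $\mathsf{in}:\mathsf{nat}\to\mathsf{box}$, and add the first-order rule $\mathsf{out}(\mathsf{in}(x))\to x$. Take a function symbol $g:(\mathsf{box}\to\mathsf{nat})\to\mathsf{nat}$ and the rule

$$f(g(F),F)\to f(F\ \mathsf{in}(g(F)),F).$$

Make the first position inductive. The rule is accepted because the critical subterm $F$ lies below $g(F)$. For $K=\lambda y.\mathsf{out}(y)$, the term $f(g(K),K)$ returns to itself in three steps.

**3. Condition (B1) must also cover comparisons that drop nothing.** With variables $H:\mathsf{ord}\to\mathsf{nat}$ and $X,Z:\mathsf{ord}\to\mathsf{ord}$, take

$$f(\mathsf{lim}(F),y,H)\to f(F\,(H\,y),y,H),\qquad f(X\,(Z\,y),y,H)\to f(y,y,H).$$

Both rules are admissible and decrease at the inductive first position. Only the second violates (B1), and it drops no argument. Matching in [1] is syntactic, so $F\,(H\,\mathsf{lim}(F))$ matches $X\,(Z\,y)$. Hence $f(\mathsf{lim}(F),\mathsf{lim}(F),H)$ returns to itself in two steps.

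Condition (B2) is part of the authors' own later definition [2]. I do not know whether it can be omitted, and I do not claim that the provisos exclude only non-terminating systems.
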